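\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Cubic partial Walsh--Fourier sums]{On the convergence and divergence of
cubic partial Walsh--Fourier sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq2$. We prove that the cubic partial sums of $d$-dimensional
Walsh--Fourier series converge almost everywhere in the class
$L(\log L)^{(3d-1)/2}\log\log\log L$, and that they can diverge everywhere in
each class $\varphi(L)$ with
$\varphi(u)=o(u(\log u)^{(3d-2)/2}\log\log\log u)$. Thus the critical power of
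the logarithm is $3d/2+O(1)$, whereas for the trigonometric system it is
$d+O(1)$. In particular, the theorems of Sj\"olin and Antonov on cubic sums are
false for the Walsh system when $d\geq3$.
\end{abstract}

\subjclass[2020]{42C10, 42B25}
\keywords{Multiple Walsh--Fourier series, cubic partial sums, almost everywhere
convergence, everywhere divergence, Orlicz classes}
\maketitle

\section{Definitions and Notation}

The dimension $d\geq2$ is fixed, and $c,C$ denote positive constants depending
only on $d$. Logarithms are to base $2$. Scalar functions are real-valued.
Integrals and norms are taken over $[0,1)^d$, and $|E|$ is the measure of $E$.

The \emph{digits} of $y\in[0,1)$ and of $n\in\mathbb N_0=\{0,1,\dots\}$ are
defined by $y=\sum_{j\geq0}y_j2^{-j-1}$ and $n=\sum_{j\geq0}\eps_j(n)2^j$. For
dyadic rationals we use the terminating expansion. We call $j$ the
\emph{position} of the digit, write $\oplus$ for digitwise addition modulo $2$,
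and put $\tau(n)=\max\{j:\eps_j(n)=1\}$ for $n\geq1$.

The \emph{Rademacher} and \emph{Walsh--Paley functions} are
$r_j(y)=(-1)^{y_j}$ and $w_n=\prod_jr_j^{\eps_j(n)}$. For $k\in\mathbb N_0^d$
and $x=(x_1,\dots,x_d)$ let $w_k(x)=\prod_iw_{k_i}(x_i)$, and let
$W_n=w_{(n,\dots,n)}$. The \emph{cubic partial sums} of an integrable function
$f$ and their maximal function are
\[
S_nf=\sum_{k_1,\dots,k_d<n}\Big(\int fw_k\Big)w_k,\qquad
S^*f=\sup_n|S_nf|.
\]

A \emph{polynomial} is a function of finitely many digits of $x_1,\dots,x_d$.
When only the first $D$ digits are involved, we identify $[0,1)^d$ with the
finite group $\{0,1\}^{dD}$. Then $\mathcal D_j$ is the family of intervals of
integers $[l2^j,(l+1)2^j)\subset[0,2^D)$, and $\omega_j(n)$ is the member of
$\mathcal D_j$ containing $n$. The left and right halves of an interval
$\omega$ are $\omega^-$ and $\omega^+$, and $w_\omega=w_{\min\omega}$.

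Let $E_j^i$ be the operator of averaging over the digits of $x_i$ in positions
$\geq j$, and let $\Delta_j^i=E_{j+1}^i-E_j^i$. Thus
$\Delta_j^if=r_j(x_i)E_j^i(r_j(x_i)f)$ is the projection onto those $w_k$ for
which $\tau(k_i)=j$. An integer $l\neq n$ is less than $n$ exactly when
$\eps_{\tau(l\oplus n)}(n)=1$. This gives Paley's identity
\begin{equation}\label{paley}
S_nf=W_nT_n(W_nf),\qquad T_n=\prod_{i=1}^d\sum_{j\geq0}\eps_j(n)\Delta_j^i.
\end{equation}

For a non-decreasing $\varphi:[0,\infty)\to[0,\infty)$, the class $\varphi(L)$
consists of the integrable functions $f$ with $\int\varphi(|f|)<\infty$. We put
\[
\psi_\alpha(u)=(\log(u+16))^\alpha\log\log\log(u+16),\qquad
\Phi_\alpha(u)=u\psi_\alpha(u).
\]

\section{Results}

How large can a class $\varphi(L)$ be if it is to guarantee almost everywhere
convergence? For Walsh series in one variable, Sj\"olin and Soria \cite{SS},
following Antonov \cite{A96}, proved convergence in $\Phi_1(L)$. Bochkarev
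\cite{Bo} found an everywhere divergent series in every class with
$\varphi(u)=o(u\sqrt{\log u})$. The latest trigonometric results are in
\cite{Ga,OA}. Goginava and Oniani \cite{GO} took up the question for
subsequences of Walsh sums. Weisz, Xie and Yang \cite{WXY} have since described
the subsequences for which integrability alone suffices.

For cubic sums of trigonometric series in $d$ variables, Tevzadze \cite{Te},
Fefferman \cite{F71} and Sj\"olin \cite{Sj} reduced the problem to one
variable. Near $L^1$ the following results are classical.
\begin{itemize}
\item The sums converge almost everywhere in $L(\log L)^d\log\log L$
(Sj\"olin \cite{Sj}), and even in $\Phi_d(L)$ (Antonov \cite{A04}).
\item They can diverge everywhere in $\varphi(L)$ if
$\varphi(u)=o(u(\log u)^{d-1}\log\log u)$ (Konyagin \cite{K95}).
\end{itemize}

For the Walsh system this reduction works in $L^2$ \cite{Sj}. The classes $L^p$
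with $p<2$ were reached only in the recent preprint \cite{Lp}, and we know of
no earlier convergence theorem in a class $L(\log L)^\alpha$. In the other
direction, square Walsh sums can diverge in measure in classes wider than
$L\log L$ (Getsadze \cite{Ge}). We prove the following two theorems.

\begin{theorem}\label{t:conv}
Let $d\geq2$ and $\beta=(3d-1)/2$. If $f\in\Phi_\beta(L)$, then $S_nf\to f$
almost everywhere on $[0,1)^d$.
\end{theorem}

\begin{theorem}\label{t:div}
Let $d\geq2$ and $\gamma=(3d-2)/2$. If $\varphi$ is non-decreasing and
$\varphi(u)=o(\Phi_\gamma(u))$ as $u\to\infty$, then there is $f\in\varphi(L)$
such that $S^*f(x)=\infty$ for every $x\in[0,1)^d$.
\end{theorem}

\begin{remark}
Let $\alpha_d$ be the infimum of the numbers $\alpha$ such that cubic Walsh
sums converge almost everywhere in $L(\log L)^\alpha$. The theorems give
\[
\frac{3d}2-1\leq\alpha_d\leq\frac{3d}2-\frac12.
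\]
The trigonometric exponent lies in $[d-1,d]$. So the difference between the
critical exponents of the two systems tends to infinity with $d$.
\end{remark}

\begin{remark}
For $d\geq3$ we have $\gamma>d$. Hence the classes of Sj\"olin and Antonov
contain functions whose cubic Walsh sums diverge everywhere. For $d=2$ such
functions exist whenever $\varphi=o(\Phi_2)$, that is, in every class
essentially wider than Antonov's.
\end{remark}

\begin{remark}
We do not determine $\alpha_d$ exactly. The remaining gap of $1/2$ is the same
as the gap between the one-dimensional theorems of Bochkarev and of Sj\"olin
and Soria. We claim nothing new for $d=1$.
\end{remark}

The exponent $3/2$ comes from \eqref{paley}. On functions of height $2^N$, a
fixed martingale transform in one variable can increase the $L^1$ norm by a
factor $N$. The digits of $n$ are the multipliers of the transform, and the
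freedom to choose them contributes a further $\sqrt N$ in each variable.

The main new step in Theorem \ref{t:conv} is Lemma \ref{l:Y}, together with the
identity \eqref{first}. It uses martingale type and cotype in the manner of
Pisier \cite{Pi}. Lemma \ref{l:tiles} is a version of the tile argument of
Fefferman \cite{F73}, Lacey and Thiele \cite{LT} and Thiele \cite{Th}; tiles
are also used in \cite{Lp}. The function $F$ in \eqref{second} is the device of
\cite{Te,F71,Sj}. In Theorem \ref{t:div}, the idea of recording digits at finer
scales is in the spirit of \cite{Bo,K00}, and the random translations are
Stein's \cite{St}. The iterated logarithm comes from the failure of the
triangle inequality in weak $L^1$, which Lie \cite{Lie} exploited for lacunary
sums.

\section{Auxiliary propositions}

Let $q\geq2$ and $p=q/(q-1)$. Besides the inequalities of Doob and of
Hausdorff--Young, we use two known facts. The first is the smoothness of
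$\ell^q$ (see \cite{BCL}):
\begin{equation}\label{smooth}
\tfrac12\big(\|a+b\|_{\ell^q}^2+\|a-b\|_{\ell^q}^2\big)
\leq\|a\|_{\ell^q}^2+(q-1)\|b\|_{\ell^q}^2.
\end{equation}
The second is Burkholder's inequality \cite{Bu} for functions $g$ with values
in a Euclidean space:
\begin{equation}\label{burk}
\Big\|\Big(\sum_j|\Delta_j^ig|^2\Big)^{1/2}\Big\|_p\leq(q-1)\|g\|_p.
\end{equation}
In Lemmas \ref{l:mart}--\ref{l:tiles} we work on $\{0,1\}^{dD}$. No constant
depends on $D$.

\begin{lemma}\label{l:mart}
Let $U_t$ and $v_t$ be non-negative and adapted to a filtration
$(\mathcal G_t)$. If $U_0=0$ and
$\E(U_{t+1}^2\mid\mathcal G_t)\leq U_t^2+v_t^2$ for $t<D$, then
\[
\|U_D\|_1\leq\sqrt2\,\Big\|\Big(\sum_{t<D}v_t^2\Big)^{1/2}\Big\|_1.
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ and $B_t=(\eta+\sum_{0\leq s\leq t}v_s^2)^{1/2}$ for $t\geq-1$.
Since $B_t$ is $\mathcal G_t$-measurable,
\[
\int\frac{U_{t+1}^2}{B_t}\leq\int\frac{U_t^2+v_t^2}{B_t}
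\leq\int\frac{U_t^2}{B_{t-1}}+2\int(B_t-B_{t-1}).
\]
Hence $\int U_D^2/B_{D-1}\leq2\int B_{D-1}$. Apply the Cauchy--Schwarz
inequality and let $\eta\to0$.
\end{proof}

Fix $0\leq m\leq d-1$ and put $\bE_j=E_j^{m+1}\cdots E_j^d$. Up to the end of
Lemma \ref{l:weak}, the functions $r_j$, $w_n$ and $w_\omega$ are evaluated at
$x_d$ unless another argument is shown.

\begin{lemma}\label{l:sq}
Let $m\ge1$, and let $g$ take values in a Euclidean space. Then
\[
\Big\|\Big(\sum_{t<D}\big(\bE_t|\Delta_t^1g|^p\big)^{2/p}\Big)^{1/2}\Big\|_1
\leq\sqrt2\,q\,\|g\|_p.
\]
\end{lemma}

\begin{proof}
The second derivative of $s\mapsto|a+sb|^p$ is at least
$p(p-1)|b|^2|a+sb|^{p-2}$. Therefore, if $|a|,|b|\leq V$,
\[
\tfrac12\big(|a+b|^p+|a-b|^p\big)-|a|^p\geq\frac1{4q}|b|^2V^{p-2}.
\]
Put $V_t=E_t^1|g|$ and $I_t=|\Delta_t^1g|^2V_t^{p-2}$, with $I_t=0$ where
$V_t=0$. Taking $a=E_t^1g$ and $b=\Delta_t^1g$, integrating and summing over
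$t$, we get $\int\sum_tI_t\leq4q\|g\|_p^p$.

Let $G=\max_t\bE_tE_t^1|g|^p$ and $\theta=(2-p)/p=1-2/q$. By H\"older's
inequality,
\[
\big(\bE_t|\Delta_t^1g|^p\big)^{2/p}\leq(\bE_tV_t^p)^\theta\,\bE_tI_t
\leq G^\theta\,\bE_tI_t.
\]
The function $G$ is the maximal function of a one-parameter martingale. Its
weak type $(1,1)$ bound gives
$\int G^\theta\leq(1-\theta)^{-1}\|g\|_p^{p\theta}=\frac q2\|g\|_p^{2-p}$. The
Cauchy--Schwarz inequality completes the proof.
\end{proof}

For $\bt\in\{0,\dots,D-1\}^m$ write
$\Delta_\bt=\Delta^1_{t_1}\cdots\Delta^m_{t_m}$ and
$\eps_\bt(n)=\prod_i\eps_{t_i}(n)$. Given $f$, define
\[
Y_n=\sum_\bt\eps_\bt(n)\,\bE_{\min\bt}(w_n\Delta_\bt f),\qquad
Y=\max_{n<2^D}|Y_n|.
\]
When $m=0$ we put $Y_n=w_nf$.

\begin{lemma}\label{l:Y}
We have $\|Y\|_1\leq Cq^{3m/2}\|f\|_p$.
\end{lemma}

\begin{proof}
We may assume $m\geq1$. Split the sum according to the first coordinate at
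which $\min\bt$ is attained. By symmetry it is enough to treat a sum over a set
$\Theta$ on which $\min\bt=t_1$; we denote this sum again by $Y_n$. Define
vectors $b_\bt\in\ell^q(\mathcal D_{t_1})$ and $a_t\in\ell^q(\mathcal D_t)$,
depending on $x$, by
\[
b_\bt(\omega)=\one_\Theta(\bt)\,\eps_\bt(\min\omega)\,
\bE_{t_1}(w_\omega\Delta_\bt f),\qquad a_t=\sum_{\bt:\,t_1=t}b_\bt.
\]
Then $Y_n=\sum_tw_{n\bmod2^t}\,a_t(\omega_t(n))$.

\emph{Step 1: the maximum over $n$.} Let $\mathcal G_t$ be generated by the
first $t$ digits of $x_1,x_{m+1},\dots,x_d$ and by all digits of
$x_2,\dots,x_m$. The vector $a_t$ is $r_t(x_1)$ times a
$\mathcal G_t$-measurable vector. The functions
\[
X_t(n)=w_{n\bmod2^t}\sum_{s<t}w_{n\bmod2^s}\,a_s(\omega_s(n))
\]
are $\mathcal G_t$-measurable, $|X_D(n)|=|Y_n|$, and
\[
X_{t+1}(n)=r_t^{\eps_t(n)}\big(X_t(n)+a_t(\omega_t(n))\big).
\]
For $\omega\in\mathcal D_t$ and $\sigma=\pm1$ put
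\[
Z_t(\omega,\sigma)=\max_{n\in\omega}\sigma X_t(n),\qquad
Z_t'(\omega,\sigma)=Z_t(\omega,\sigma)+\sigma a_t(\omega).
\]
For $\omega\in\mathcal D_{t+1}$ we have
\[
Z_{t+1}(\omega,\sigma)=\max\{Z_t'(\omega^-,\sigma),\,Z_t'(\omega^+,r_t\sigma)\}.
\]
Each entry of $Z'_t$ is used once, so $\|Z_{t+1}\|_{\ell^q}\leq\|Z_t'\|_{\ell^q}$.
Averaging over $r_t(x_1)$ and using \eqref{smooth}, we obtain
\[
\E\big(\|Z_{t+1}\|_{\ell^q}^2\mid\mathcal G_t\big)
\leq\|Z_t\|_{\ell^q}^2+2q\|a_t\|_{\ell^q}^2.
\]
Put
\[
A_i=\Big(\sum_{t_1,\dots,t_i}\Big\|\sum_{t_{i+1},\dots,t_m}b_\bt
\Big\|_{\ell^q}^2\Big)^{1/2}\qquad(1\leq i\leq m).
\]
Since $\max_n|Y_n|\leq\|Z_D\|_{\ell^q}$, Lemma \ref{l:mart} gives
$\|\max_n|Y_n|\|_1\leq2\sqrt q\,\|A_1\|_1$.

\emph{Step 2: the other variables.} Let $2\leq i\leq m$. Use the filtration
generated by the first $s$ digits of $x_i$ and by all other variables. Let
$U_s$ be defined like $A_{i-1}$, with the inner sum restricted to $t_i<s$. The
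terms with $t_i=s$ are $r_s(x_i)$ times a vector measurable at time $s$. So
\eqref{smooth} and Lemma \ref{l:mart} give
$\|A_{i-1}\|_1\leq\sqrt{2q}\,\|A_i\|_1$.

\emph{Step 3: the square function.} The functions $w_\omega$,
$\omega\in\mathcal D_t$, have modulus one and are orthonormal with respect to
the averaging $\bE_t$. By the Hausdorff--Young inequality,
$\|b_\bt\|_{\ell^q}\leq(\bE_{t_1}|\Delta_\bt f|^p)^{1/p}$. Let $g$ be the
vector $(\Delta^2_{t_2}\cdots\Delta^m_{t_m}f)_{t_2,\dots,t_m}$, with $g=f$ if
$m=1$. Since $p\leq2$, Minkowski's inequality gives
\[
A_m^2\leq\sum_t\big(\bE_t|\Delta_t^1g|^p\big)^{2/p}.
\]
By Lemma \ref{l:sq} and $m-1$ applications of \eqref{burk},
$\|A_m\|_1\leq\sqrt2\,q^m\|f\|_p$. The three steps together prove the lemma.
\end{proof}

Call a filtration $\mathcal F_0\subset\dots\subset\mathcal F_D$
\emph{admissible} if, for each $j$,
\begin{itemize}
\item $r_0,\dots,r_{j-1}$ are $\mathcal F_j$-measurable, and
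$(r_j,\dots,r_{D-1})$ is independent of $\mathcal F_j$;
\item for $j<D$, every atom of $\mathcal F_j$ splits into at most $2^d$ atoms
of $\mathcal F_{j+1}$ of equal measure.
\end{itemize}
A \emph{tile of order} $j(P)=j<D$ is a pair $P=(Q_P,\omega_P)$, where $Q_P$ is
an atom of $\mathcal F_j$ and $\omega_P\in\mathcal D_{j+1}$. We write $P\leq T$
if $Q_P\subset Q_T$ and $\omega_P\supset\omega_T$. Put
$e_P=|Q_P|^{-1/2}\one_{Q_P}w_{\omega_P}$.

If the sets $Q_P\times\omega_P^-$ and $Q_T\times\omega_T^-$ are disjoint, then
$e_P\perp e_T$. Indeed, when $Q_P\subset Q_T$, the numbers $\min\omega_P$ and
$\min\omega_T$ differ in a position $\geq j(P)$.

Fix a set $E$ and a function $n(x)$ with values in $\{0,\dots,2^D-1\}$. Define
\begin{gather*}
E(P)=\{x\in E\cap Q_P:n(x)\in\omega_P\},\qquad
E^+(P)=\{x\in E(P):n(x)\in\omega_P^+\},\\
\mu(P)=|E(P)|/|Q_P|,\qquad \mu^*(P)=\max_{T\geq P}\mu(T),\\
U(T,\rho)=\bigcup\{E(P):P\leq T,\ \mu^*(P)\leq\rho\}.
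\end{gather*}
Let $\mathcal T(\rho)$ be the set of maximal tiles among those with $\mu>\rho$.
For $k\geq0$ let $\mathcal P_k=\{P:2^{-k-1}<\mu^*(P)\leq2^{-k}\}$. Given scalar
multiples $g_P$ of the functions $e_P$, put
\[
H_k=\max_s\Big|\sum_{P\in\mathcal P_k,\ j(P)<s}g_P\one_{E^+(P)}\Big|.
\]

\begin{lemma}\label{l:tiles}
For every admissible filtration the following hold.
\begin{enumerate}
\item[(a)] $\sum_{T\in\mathcal T(\rho)}|Q_T|\leq|E|/\rho$, and
$|U(T,\rho)|\leq2^d\rho|Q_T|$ for every tile $T$.
\item[(b)] Suppose that, for all tiles $T$ and all $\nu\in\omega_T$,
\begin{equation}\label{size}
\sum_{P\leq T,\ \nu\in\omega_P^+}\|g_P\|_2^2\leq\lambda^2|Q_T|.
\end{equation}
Then $\|H_k\|_1\leq C\lambda|E|$.
\item[(c)] If $g_P=\langle F,e_P\rangle e_P$ for all $P$, then
$\|H_k\|_1\leq C2^{-k/2}\|F\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Incomparable tiles have disjoint sets $E(T)$. This proves the first part of (a).

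For $x\in Q_T$, the tiles $P\leq T$ with $x\in Q_P$ form a chain, with one tile
of each order $j\geq j(T)$. Along this chain $\mu^*$ does not decrease with
$j$. Hence the tiles with $\mu^*\leq\rho$ are those of order less than a
stopping time $\sigma$, where $j(T)\leq\sigma\leq D$. Let $J\subset Q_T$ be an
atom of $\mathcal F_\sigma$ that meets $U(T,\rho)$. Then
$J\cap U(T,\rho)\subset E(P)$, where $P$ is the tile of order $\sigma-1$ in the
chain, and $|E(P)|\leq2^d\rho|J|$. Thus
\begin{equation}\label{supp}
\int_{U(T,\rho)}G\leq2^d\rho\int_{Q_T}G
\quad\text{for every $\mathcal F_\sigma$-measurable }G\geq0.
\end{equation}
Taking $G=1$ completes (a).

Fix $k$, and write $\mathcal T=\mathcal T(2^{-k-1})$ and $\nu_T=\min\omega_T$.
For any tile $T$ let
\[
\mathcal A(T)=\{P\in\mathcal P_k:P\leq T,\ \nu_T\in\omega_P^-\}.
\]
If $P\in\mathcal A(T)$ and $x\in E^+(P)$, then $j(P)=\tau(n(x)\oplus\nu_T)$. So
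these sets $E^+(P)$ are disjoint subsets of $U(T,2^{-k})$, and
\begin{equation}\label{count}
\sum_{P\in\mathcal A(T)}|E^+(P)|\leq2^{d-k}|Q_T|.
\end{equation}
Put $\mathcal A=\bigcup_{T\in\mathcal T}\mathcal A(T)$. By (a) and
\eqref{count}, $\sum_{P\in\mathcal A}|E^+(P)|\leq C|E|$.

Assign each $P\in\mathcal P_k\setminus\mathcal A$ to one $T\in\mathcal T$ with
$T\geq P$, and let $\mathcal B(T)$ be the set of tiles assigned to $T$. For
$P\in\mathcal B(T)$ we have $\nu_T\in\omega_P^+$. Therefore $w_{\nu_T}g_P$ is a
multiple of $\one_{Q_P}r_{j(P)}$. The sums of these functions over $j(P)<s$
form a martingale; let $G_T$ be its maximal function.

The intervals $\omega_P^+$, $P\in\mathcal B(T)$, are nested. So the condition
$n(x)\in\omega_P^+$ only imposes a lower bound on $j(P)$. Consequently
$\mathcal B(T)$ contributes at most $2G_T\one_{U(T,2^{-k})}$ to $H_k$. The
function $G_T$ is measurable as required in \eqref{supp} with $\rho=2^{-k}$.
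With Doob's inequality we get
\begin{equation}\label{layer}
\|H_k\|_1\leq\sum_{P\in\mathcal A}\|g_P\|_\infty|E^+(P)|
+C2^{-k}\sum_{T\in\mathcal T}|Q_T|^{1/2}
\Big(\sum_{P\in\mathcal B(T)}\|g_P\|_2^2\Big)^{1/2}.
\end{equation}
Condition \eqref{size} with $T=P$ gives $\|g_P\|_\infty\leq\lambda$, so (b)
follows from \eqref{layer} and (a).

We turn to (c). The sets $Q_P\times\omega_P^-$ with
$P\in\mathcal P_k\setminus\mathcal A$ are disjoint. Otherwise two such tiles
would satisfy $Q_P\subset Q_{P'}$ and $\omega_{P'}\subset\omega_P^-$, and then
$P\in\mathcal A(T)$ for any $T\in\mathcal T$ above $P'$. By Bessel's inequality
and (a), the second term in \eqref{layer} is at most $C2^{-k/2}\|F\|_2$.

For $y>0$ consider the tiles $P\in\mathcal P_k$ with $\|g_P\|_\infty>y$. Order
them by the conditions $Q_P\subset Q_T$ and $\omega_P^-\supset\omega_T^-$. The
maximal ones have disjoint sets $Q_T\times\omega_T^-$, so for them
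$\sum|Q_T|\leq y^{-2}\|F\|_2^2$. Their families $\mathcal A(T)$ contain all the
tiles considered. By \eqref{count}, the first term in \eqref{layer} is at most
\[
C\int_0^\infty\min\{1,\,2^{-k}y^{-2}\|F\|_2^2\}\,dy\leq C2^{-k/2}\|F\|_2.
\qedhere
\]
\end{proof}

\begin{lemma}\label{l:weak}
Let $N\geq2$ be an integer, $\|f\|_1\leq\alpha$ and
$\|f\|_\infty\leq2^N\alpha$. Then
\[
|\{S^*f>y\}|\leq C\big(N^{(3d-1)/2}\alpha/y+2^{-N}\big)\qquad(y>0).
\]
\end{lemma}

\begin{proof}
We may take $\alpha=1$. Since $S_{2^D}$ is a conditional expectation, it is
enough to consider functions on $\{0,1\}^{dD}$ and to prove that
\begin{equation}\label{goal}
\Big|\Big\{\max_{n<2^D}|S_nf|>CN\lambda\Big\}\Big|
\leq C\big(N^{3(d-1)/2}/\lambda+2^{-N}\big).
\end{equation}
We may assume $\lambda\geq1$. Take $q=N$. Then $\|f\|_p\leq2$ and
$\|f\|_2\leq2^{N/2}$.

Expand the product in \eqref{paley} as a sum over $(j_1,\dots,j_d)$. Split it
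into $2^d-1$ parts according to the set of coordinates at which $\min_ij_i$ is
attained. It suffices to prove \eqref{goal} for one part $S_n'$, and by
symmetry we take this set to be $\{m+1,\dots,d\}$.

Replace the variable $x_d$ by $x_1\oplus\dots\oplus x_d$, keeping its name.
This change preserves measure and turns $w_k$ into $w_l$, where $l_d=k_d$ and
$l_i=k_i\oplus k_d$ for $i<d$. In the new variables
\[
S_n'f=\sum_{j<D}\eps_j(n)s_{j,n},
\]
where $s_{j,n}$ is the projection of $f$ onto the functions $w_l$ such that
\begin{gather*}
\tau(l_d\oplus n)=j,\qquad l_i<2^j\quad(m<i<d),\\
l_i\geq2^{j+1}\ \text{ and }\ \eps_{\tau(l_i)}(n)=1\quad(i\leq m).
\end{gather*}
We need two formulas for $s_{j,n}$. The operator $g\mapsto r_j\bE_j(r_jg)$ is
unchanged by composition with $\bE_t$ if $t>j$, and the composition is zero if
$t\leq j$. Hence
\begin{equation}\label{first}
s_{j,n}=w_nr_j\bE_j(r_jY_n).
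\end{equation}

Next, let $F$ be the projection of $f$ onto the functions $w_l$ such that
$l_i\neq0$ and $\eps_{\tau(l_i)}(l_d)=1$ for all $i\leq m$. It does not depend
on $n$, and $\|F\|_2\leq2^{N/2}$. For $B\subset\{1,\dots,m\}$ the operators
$\bE_j^B=\bE_j\prod_{i\in B}E^i_{j+1}$ are the conditional expectations of an
admissible filtration $\mathcal F_j^B\subset\mathcal F_j^\emptyset$. If
$\tau(l_d\oplus n)=j$, then $l_d$ and $n$ agree in all positions $>j$.
Therefore
\begin{equation}\label{second}
s_{j,n}=w_nr_j\bE_j\Big(r_jw_n\prod_{i\leq m}(1-E_{j+1}^i)F\Big)
=\sum_B(-1)^{\#B}w_nr_j\bE_j^B(r_jw_nF).
\end{equation}

Let $\Omega=\{\max_j\bE_jY>\lambda\}$. By Lemma \ref{l:Y},
$|\Omega|\leq CN^{3m/2}/\lambda$. Put
\[
E=\Big\{\max_n|S_n'f|>C_1N\lambda\Big\}\setminus\Omega,
\]
and let $n(x)$ attain the maximum. We shall show that $|E|\leq C2^{-N}$ if
$C_1$ is large enough. For $x\in E$, let $P_j^B(x)$ be the tile $P$ of order
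$j$ of the filtration $\mathcal F^B$ for which $x\in E(P)$. Call $j$
\emph{light} at $x$ if $\mu^*(P_j^\emptyset(x))\leq2^{-5N}$, and \emph{heavy}
otherwise. The light indices form an initial segment.

\emph{Heavy indices.} Let $\sigma$ be the first $j$ with $\bE_jY>\lambda$, and
let $\sigma=D$ if there is none. For a tile $P$ of $\mathcal F^\emptyset$ of
order $j$, put $g_P=\one_{Q_P}s_{j,\nu}$ with $\nu\in\omega_P^+$ if $\sigma>j$
on $Q_P$, and $g_P=0$ otherwise. This function does not depend on the choice of
$\nu$, and by \eqref{first} it is a multiple of $e_P$.

We check \eqref{size}. We may assume that $\sigma>j(T)$ on $Q_T$, since
otherwise all terms vanish. Then $|\bE_\sigma Y_\nu|\leq2^d\lambda$ on $Q_T$.
By \eqref{first}, each nonzero $w_\nu g_P$ occurring in \eqref{size} is the
orthogonal projection of $\one_{Q_T}\bE_\sigma Y_\nu$ onto
$\one_{Q_P}r_{j(P)}$. These last functions are pairwise orthogonal. So
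\eqref{size} holds with $2^d\lambda$ in place of $\lambda$.

Since $E\cap\Omega=\emptyset$, the sum of the heavy terms of $S'_{n(x)}f(x)$ is
bounded on $E$ by $\sum_{k<5N}H_k$. By Lemma \ref{l:tiles}(b), the integral of
this majorant is at most $C_2N\lambda|E|$, where $C_2$ depends only on $d$.

\emph{Light indices.} Let $Z$ be the set of $x\in E$ such that
$\mu^*(P_j^B(x))>2^{-4N}$ for some $B$ and some $j$ light at $x$. For such $x$
we have $P_j^B(x)\leq T$, where $T$ belongs to the family
$\mathcal T(2^{-4N})$ of the filtration $\mathcal F^B$. The set $Q_T$ is a
union of atoms $Q$ of $\mathcal F^\emptyset_{j(T)}$. The point $x$ lies in one
of the sets $U((Q,\omega_T),2^{-5N})$ of the filtration $\mathcal F^\emptyset$.
The two parts of Lemma \ref{l:tiles}(a) give
\[
|Z|\leq C2^{-5N}2^{4N}=C2^{-N}.
\]
If $P$ is a tile of $\mathcal F^B$ of order $j$ and $n\in\omega_P^+$, then
$w_nr_j\bE^B_j(r_jw_nF)=\langle F,e_P\rangle e_P$ on $Q_P$. Let $H_k^B$ be the
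corresponding functions from Lemma \ref{l:tiles}(c). By \eqref{second}, the sum
of the light terms is bounded on $E\setminus Z$ by
$\sum_B\sum_{k\geq4N}H_k^B$. The integral of this majorant is at most
$C2^{-2N}\|F\|_2\leq C2^{-N}$.

Altogether,
\[
C_1N\lambda(|E|-|Z|)\leq C_2N\lambda|E|+C2^{-N}.
\]
With $C_1=2C_2$ this gives $|E|\leq C2^{-N}$, and \eqref{goal} follows.
\end{proof}

The last two lemmas concern divergence. In them $\gamma=(3d-2)/2\geq2$.

\begin{lemma}\label{l:block}
Let $N$ be a sufficiently large odd integer and $2\leq M\leq N$. Let $\Sigma$
consist of $dN^2+(d+1)N$ consecutive positions, and let $\Sigma'$ consist of
the first $dN^2$ of them. There are a polynomial $g$ and a $\oplus$-group
$\Lambda$ of $2^{(d+1)N}$ integers, whose nonzero digits lie in $\Sigma$, such
that:
\begin{enumerate}
\item[(i)] $g$ depends only on digits in $\Sigma'$, has mean zero in each
variable, and satisfies $\|g\|_1\leq2^d$ and $\|g\|_\infty\leq2^{dN}$;
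\item[(ii)] $\tau(n)\in\Sigma\setminus\Sigma'$ for every nonzero $n\in\Lambda$,
and $2^t\in\Lambda$ for each of the last $N$ positions $t$ of $\Sigma$;
\item[(iii)] the function $g^*=\max_{n\in\Lambda}|T_ng|$ satisfies
$\int\min\{N^{-\gamma}g^*,M\}\geq c\log M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: one group of digits.} Let $\rho_1,\dots,\rho_N$ be independent
random signs and $\chi=\operatorname{sgn}\sum_l\rho_l$. Write
\[
\chi=\sum_l\rho_lc_l,\qquad
c_l=\E(\chi\rho_l\mid\rho_1,\dots,\rho_{l-1}),\qquad \Gamma=\sum_lc_l.
\]
Then $\E\Gamma=\E|\sum_l\rho_l|\geq\sqrt{N/3}$ and
$\E\Gamma^2\leq N\sum_l\E c_l^2=N$. By the Paley--Zygmund inequality,
$\Gamma\geq\sqrt N/4$ with probability at least $1/12$. Reversing all signs
preserves $\Gamma$ and reverses $\chi$. So the event
\begin{equation}\label{event}
\chi=-1,\qquad\Gamma\geq\sqrt N/4
\end{equation}
has probability at least $1/24$. For $e\in\{0,1\}^N$ put
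$\chi^e=\sum_le_l\rho_lc_l$. For fixed $e$ we have $\E|\chi^e|\leq1$. The
choice $e_l=(1+\rho_l)/2$, on the other hand, gives $\chi^e=(\chi+\Gamma)/2$.

\emph{Step 2: one variable.} Split $N^2$ consecutive digits of one variable
into $N$ consecutive groups of length $N$. Let $\chi_0,\dots,\chi_{N-1}$ be the
corresponding copies of $\chi$, and put $R=\prod_{b<N}(1+\chi_b)-1$. The
martingale transform of $R$ with multiplier $e_l$ at the $l$th digit of every
group is
\[
R^e=\sum_{b<N}\chi_b^e\prod_{b'<b}(1+\chi_{b'}).
\]
Let $0\leq a<N$. Suppose that $\chi_0=\dots=\chi_{a-1}=1$ and that
\eqref{event} holds in group $a$. Choose $e$ from the signs of group $a$ as in
Step 1. Then $R^e=2^a\chi_a^e+\sum_{b<a}2^b\chi_b^e$. Conditionally on group
$a$ and on $\chi_0=\dots=\chi_{a-1}=1$, the last sum has mean modulus at most
$2^{a+1}$. So its modulus is at most $2^{a+2}$ with probability at least $1/2$.
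For large $N$ we obtain pairwise disjoint sets $G_a$ such that
\begin{equation}\label{onevar}
|G_a|\geq2^{-a}/48,\qquad\max_eR^e\geq2^a\sqrt N/10\quad\text{on }G_a.
\end{equation}

\emph{Step 3: all variables.} Split $\Sigma'$ into $d$ consecutive blocks of
length $N^2$. Let $R_i$ be the function $R$ built on the $i$th block, and put
$h(x)=\prod_iR_i(x_i)$.

Let $\Lambda$ consist of the integers obtained as follows from vectors
$e^1,\dots,e^{d+1}\in\{0,1\}^N$. The $i$th block of $\Sigma'$ carries $N$
repetitions of $e^i$. The positions of $\Sigma\setminus\Sigma'$ carry
$e^1,\dots,e^{d+1}$ in this order. All other digits vanish. Then (ii) holds,
and $T_nh=\prod_iR_i^{e^i}(x_i)$ for $n\in\Lambda$.

Let $s_0=(N+1)/2$ and $s_0\leq s<N$. There are at least $cN^{d-1}$ vectors
$(a_1,\dots,a_d)\in\mathbb N_0^d$ with sum $s$, and the sets $\prod_iG_{a_i}$
are disjoint. By \eqref{onevar}, the function $h^*=\max_{n\in\Lambda}|T_nh|$
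satisfies
\begin{equation}\label{profile}
|\{h^*\geq c2^sN^{d/2}\}|\geq c2^{-s}N^{d-1}.
\end{equation}

\emph{Step 4: random translations.} Let $K=\lceil2^{s_0}N^{1-d}\rceil$, so that
$K\leq2^{s_0+1}N^{1-d}$ for large $N$. Put
\[
g(x)=\frac1K\sum_{k=1}^K\sigma_kh(x\oplus z_k).
\]
Here the $\sigma_k$ are random signs, the $z_k$ are uniformly distributed among
the points whose nonzero digits lie in $\Sigma'$, and all are independent.
Property (i) holds for every outcome.

Fix $x$ and $s=s_0+l<N$ with $l\geq0$. With probability at least $c2^{-l}$, one
of the points $x\oplus z_k$ lies in the set in \eqref{profile}. Given the
translations, fix such a $k$ and an $n\in\Lambda$ attaining $h^*(x\oplus z_k)$.
The operator $T_n$ commutes with translations. Hence
$|T_ng(x)|\geq K^{-1}h^*(x\oplus z_k)$ for at least half of the choices of
signs. Since $d/2+d-1=\gamma$, it follows that
\[
\E\,|\{g^*\geq c2^lN^\gamma\}|\geq c2^{-l}.
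\]
Using these levels for $1\leq l\leq\log M$, we get
$\E\int\min\{N^{-\gamma}g^*,M\}\geq c\log M$. Some outcome therefore satisfies
(iii).
\end{proof}

\begin{lemma}\label{l:poly}
Let $\varphi$ be non-decreasing, with $\varphi(u)=O(u)$ as $u\to0$,
$\varphi(0)=0$, and $\varphi(u)=o(\Phi_\gamma(u))$ as $u\to\infty$. For all
$\lambda,\eta>0$ there is a polynomial $P$ such that
\[
\int\varphi(|P|)\leq\eta,\qquad|\{S^*P\leq\lambda\}|\leq\eta.
\]
\end{lemma}

\begin{proof}
Let $M$ be a large integer, and let $j$ range over $M\leq j<2M$. Apply Lemma
\ref{l:block} with $N_j=3^j$ to obtain $g_j$ and $\Lambda_j$ on disjoint
segments $\Sigma_j$. Place the segments in reverse order, so that all positions
of $\Sigma_{j+1}$ are smaller than those of $\Sigma_j$. The group
$\widetilde\Lambda_j=\Lambda_M\oplus\dots\oplus\Lambda_j$ has dimension at most
$CN_j$ over $\mathbb F_2$. With a number $A$ to be chosen later, put
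\[
f_j=g_j\sum_{k\in\widetilde\Lambda_j}W_k,\qquad
P=\frac A{M\log M}\sum_jN_j^{-\gamma}f_j.
\]
For any subgroup $\Lambda'\subset\widetilde\Lambda_j$ the sum
$\sum_{k\in\Lambda'}W_k$ is non-negative. By (ii), each nonconstant term
involves a digit on which $g_j$ does not depend. Hence
\begin{equation}\label{mass}
\int|g_j|\sum_{k\in\Lambda'}W_k=\|g_j\|_1\leq2^d.
\end{equation}
In particular $\|f_j\|_1\leq2^d$. Also $\|f_j\|_\infty\leq2^{CN_j}$.

\emph{The partial sums.} Let $n=\sum_jn_j$ with $n_j\in\Lambda_j$. For a fixed
$j$ write $n'=n_M+\dots+n_j$ and $n''=n-n'$. Since
$n'\in\widetilde\Lambda_j$, we have $W_nf_j=W_{n''}f_j$.

The multiplier of $T_n$ at $w_l$ is determined by
$\tau(l_1),\dots,\tau(l_d)$. By (i), these positions lie in $\Sigma_j'$ for
every term of $g_j$. Multiplication by $W_{n''}$ does not change them.
Multiplication by $W_k$, with $0\neq k\in\widetilde\Lambda_j$, makes them all
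equal to $\tau(k)$. Thus \eqref{paley} gives
\begin{equation}\label{formula}
S_nf_j=W_{n'}\Big(T_{n_j}g_j+g_j\sum_{0\neq k\in\widetilde\Lambda_j}
\eps_{\tau(k)}(n)W_k\Big).
\end{equation}
The second term in the parentheses is bounded, uniformly in $n$, by
\[
V_j=|g_j|\sum_t\Big|\sum_{k\in\widetilde\Lambda_j:\ \tau(k)=t}W_k\Big|.
\]
At most $CN_j$ values of $t$ occur, and each inner sum runs over a coset of a
subgroup. By \eqref{mass}, $\|V_j\|_1\leq CN_j$.

Outside a set of measure at most $\sum_j2^{-N_j}$, the point $x$ has the
following property: for every $j$, one of the last $N_j$ positions $t$ of
$\Sigma_j$ satisfies $W_{2^t}(x)=-1$. Changing this digit of $n_j$ reverses the
sign of $W_{n'}(x)$ and does not affect $T_{n_j}g_j$. So we can choose
$n_M,n_{M+1},\dots$ successively in such a way that
$W_{n'}(x)T_{n_j}g_j(x)=g_j^*(x)$ for every $j$. At such points
\eqref{formula} yields
\[
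S^*P\geq\frac A{M\log M}\Big(\sum_jX_j-\sum_jN_j^{-\gamma}V_j\Big),\qquad
X_j=\min\{N_j^{-\gamma}g_j^*,M\}.
\]
The second sum tends to zero in $L^1$ as $M\to\infty$, because $\gamma\geq2$.
The functions $X_j$ depend on disjoint sets of digits, so they are independent.
Their sum has mean $\kappa\geq cM\log M$ and variance at most $M\kappa$. Hence
it is at least $\kappa/2$ outside a set of measure $C/\log M$. Taking
$A=C\lambda$ with $C$ large enough, we obtain $|\{S^*P\leq\lambda\}|\to0$ as
$M\to\infty$.

\emph{The integral.} Let $u_j=A(M\log M)^{-1}N_j^{-\gamma}|f_j|$ and
$U=\sum_ju_j\geq|P|$. The terms with $u_j<U/(2M)$ add up to at most $U/2$.
Therefore
\[
\Phi_\gamma(U)\leq2\sum_ju_j\psi_\gamma(2Mu_j).
\]
For large $M$ we have $2Mu_j\leq2^{CN_j}$, and so
$\psi_\gamma(2Mu_j)\leq CN_j^\gamma\log M$. It follows that
$\int\Phi_\gamma(U)\leq CA$, while $\int U\to0$.

For every $\delta>0$ there is a number $K_\delta$ such that
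$\varphi(u)\leq K_\delta u+\delta\Phi_\gamma(u)$ for all $u\geq0$. Hence
$\int\varphi(|P|)\to0$ as $M\to\infty$. A large $M$ gives both assertions.
\end{proof}

\section{Proof of Theorem \ref{t:conv}}

First let $f$ be bounded, say $\|f\|_\infty\leq1/2$. For each $N$ choose
$P=S_{2^D}f$ with $\|f-P\|_1\leq2^{-N}$. Then $\|f-P\|_\infty\leq1$ and
\[
\limsup_{n\to\infty}|S_nf-f|\leq S^*(f-P)+|f-P|.
\]
By Lemma \ref{l:weak} with $\alpha=2^{-N}$, the right side tends to zero in
measure as $N\to\infty$. So $S_nf\to f$ almost everywhere.

Now let $f\in\Phi_\beta(L)$. Write $f=\sum_{j\geq1}f_j$, where
\[
f_1=f\one_{\{|f|\leq4\}},\qquad
f_j=f\one_{\{2^{2^{j-1}}<|f|\leq2^{2^j}\}}\quad(j\geq2).
\]
Put $N_j=2^{j+1}$ and $a_j=\|f_j\|_1+2^{-2^j}$. Then
$\|f_j\|_\infty\leq2^{N_j}a_j$, and the assumption on $f$ gives
\[
\sum_jN_j^\beta a_j\log(j+1)<\infty.
\]
By Lemma \ref{l:weak},
\[
\int\min\{S^*f_j,1\}\leq j^{-2}+\int_{j^{-2}}^1|\{S^*f_j>y\}|\,dy
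\leq j^{-2}+CN_j^\beta a_j\log(j+1)+C2^{-N_j}.
\]
These bounds are summable, and each $S^*f_j$ is finite almost everywhere. Hence
$\sum_jS^*f_j<\infty$ almost everywhere. We have $S_nf=\sum_jS_nf_j$, and
$S_nf_j\to f_j$ almost everywhere for each $j$. Dominated convergence for
series now gives $S_nf\to f$ almost everywhere. \qed

\section{Proof of Theorem \ref{t:div}}

Replacing $\varphi(u)$ by $u+\varphi(u)\one_{[1,\infty)}(u)$, we may assume
that $\varphi(u)\geq u$ and that Lemma \ref{l:poly} applies. For each $l\geq1$
choose a polynomial $P_l$ such that, with $Z_l=\{S^*P_l\leq l4^l\}$,
\[
\int\varphi(|P_l|)\leq2^{-l},\qquad\varphi(l4^l)\,|Z_l|\leq2^{-l}.
\]
The set $Z_l$ is a finite union of dyadic cubes. So $Q_{2l-1}=4^{-l}P_l$ and
$Q_{2l}=l\one_{Z_l}$ are polynomials. We have $S^*Q_{2l-1}\geq l$ outside $Z_l$
and $S^*Q_{2l}\geq l$ on $Z_l$. Thus
\begin{equation}\label{blocks}
\sum_\nu\int\varphi(2^\nu|Q_\nu|)<\infty,\qquad
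\sup_\nu S^*Q_\nu(x)=\infty\quad\text{for every }x.
\end{equation}

Choose $D_1<D_2<\dots$ so that $Q_\nu$ depends only on the first $D_\nu$
digits, and put
\[
f=\sum_\nu W_{2^{D_\nu}}Q_\nu.
\]
By \eqref{blocks}, the series converges in $L^1$, and $2^\nu Q_\nu\to0$ almost
everywhere. As in \cite{Ga}, we use $|f|\leq\max_\nu2^\nu|Q_\nu|$ to get
$\varphi(|f|)\leq\sum_\nu\varphi(2^\nu|Q_\nu|)$ almost everywhere. Hence
$f\in\varphi(L)$.

The frequencies of the $\nu$th term lie in the cube
$[2^{D_\nu},2^{D_\nu+1})^d$. Consequently, at every point,
\[
S_{2^{D_\nu}+n}f-S_{2^{D_\nu}}f=W_{2^{D_\nu}}S_nQ_\nu\qquad
(0\leq n\leq2^{D_\nu}).
\]
So $2S^*f\geq S^*Q_\nu$ for all $\nu$, and \eqref{blocks} gives $S^*f=\infty$
everywhere. \qed

\begin{thebibliography}{99}

\bibitem{Lp} \emph{Almost everywhere convergence of cubical partial sums of
multiple Walsh--Fourier series in $L_p([0,1)^d)$}, preprint (2026),
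arXiv:2612.19317.

\bibitem{A96} N. Yu. Antonov, \emph{Convergence of Fourier series}, East J.
Approx. 2 (1996), 187--196.

\bibitem{A04} N. Yu. Antonov, \emph{Almost everywhere convergence over cubes of
multiple trigonometric Fourier series}, Izv. Math. 68 (2004), 223--241.

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform
convexity and smoothness inequalities for trace norms}, Invent. Math. 115
(1994), 463--482.

\bibitem{Bo} S. V. Bochkarev, \emph{Everywhere divergent Fourier series with
respect to the Walsh system and with respect to multiplicative systems},
Russian Math. Surveys 59 (2004), 103--124.

\bibitem{Bu} D. L. Burkholder, \emph{Sharp inequalities for martingales and
stochastic integrals}, Ast\'erisque 157--158 (1988), 75--94.

\bibitem{F71} C. Fefferman, \emph{On the convergence of multiple Fourier
series}, Bull. Amer. Math. Soc. 77 (1971), 744--745.

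\bibitem{F73} C. Fefferman, \emph{Pointwise convergence of Fourier series},
Ann. of Math. 98 (1973), 551--571.

\bibitem{Ga} M. R. Gabdullin, \emph{Further results on everywhere divergent
Fourier series}, preprint (2026), arXiv:2612.06220.

\bibitem{Ge} R. Getsadze, \emph{On the boundedness in measure of sequences of
superlinear operators in classes $L\phi(L)$}, Acta Sci. Math. (Szeged) 71
(2005), 195--226.

\bibitem{GO} U. Goginava and G. Oniani, \emph{On the divergence of subsequences
of partial Walsh--Fourier sums}, J. Math. Anal. Appl. 497 (2021), 124900.

\bibitem{K95} S. V. Konyagin, \emph{On divergence of trigonometric Fourier
series over cubes}, Acta Sci. Math. (Szeged) 61 (1995), 305--329.

\bibitem{K00} S. V. Konyagin, \emph{On everywhere divergence of trigonometric
Fourier series}, Sb. Math. 191 (2000), 97--120.

\bibitem{LT} M. Lacey and C. Thiele, \emph{A proof of boundedness of the
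Carleson operator}, Math. Res. Lett. 7 (2000), 361--370.

\bibitem{Lie} V. Lie, \emph{Pointwise convergence of Fourier series (I). On a
conjecture of Konyagin}, J. Eur. Math. Soc. 19 (2017), 1655--1728.

\bibitem{OA} OpenAI, \emph{Almost-everywhere Fourier convergence in $L\log L$},
preprint (2026), github.com/openai/math.

\bibitem{Pi} G. Pisier, \emph{Martingales with values in uniformly convex
spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{Sj} P. Sj\"olin, \emph{Convergence almost everywhere of certain
singular integrals and multiple Fourier series}, Ark. Mat. 9 (1971), 65--90.

\bibitem{SS} P. Sj\"olin and F. Soria, \emph{Remarks on a theorem by N. Yu.
Antonov}, Studia Math. 158 (2003), 79--97.

\bibitem{St} E. M. Stein, \emph{On limits of sequences of operators}, Ann. of
Math. 74 (1961), 140--170.

\bibitem{Te} N. R. Tevzadze, \emph{On the convergence of the double Fourier
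series of a square summable function}, Soobshch. Akad. Nauk Gruzin. SSR 58
(1970), 277--279.

\bibitem{Th} C. Thiele, \emph{The quartile operator and pointwise convergence
of Walsh series}, Trans. Amer. Math. Soc. 352 (2000), 5745--5766.

\bibitem{WXY} F. Weisz, G. Xie and D. Yang, \emph{A characterization of almost
everywhere convergence of subsequences of Walsh--Fourier partial sums},
preprint (2026), arXiv:2611.32362.

\end{thebibliography}
\end{document}
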